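\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\AFA}{\mathbf{AFA}}
\newcommand{\REA}{\mathbf{REA}}
\newcommand{\uREA}{\mathbf{uREA}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\HAP}{\mathbf{HAP}_{\varepsilon}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Leaf}{\mathrm{Leaf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}[1]{\|#1\|}

\begin{document}

\title{Non-well-founded sets in coinductive pretoposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
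  Van den Berg and De Marchi proposed coinductive pretoposes (locally
  cartesian closed pretoposes with a natural number object and M-types)
  as the categorical counterpart of constructive non-well-founded set
  theory. We prove an exact form of this correspondence, which uses no
  universes. The set theory is $\CZF$ with the Regular Extension Axiom,
  and with Anti-Foundation in place of Set Induction. Its sets form a
  coinductive pretopos, and every small coinductive pretopos has a full
  structure-preserving embedding into the sets of some extension of it.
  The set theory is therefore conservative over the internal logic of
  every such category. The same construction shows that it is
  conservative over Heyting arithmetic, and yields a concrete
  coinductive pretopos without W-types.
\end{abstract}

\section{Introduction}

Constructive set theory is tied to type theory and to category theory by
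Aczel's reading of sets as trees \cite{aczel78}. Well-founded trees give
models of the theory $\CZF$, and W-types account for its Regular
Extension Axiom $\REA$ \cite{aczel86,mp02}. At the end of their study of
M-types, van den Berg and De Marchi \cite{bdm} suggested a similar
correspondence between coinductive pretoposes, type theory with
coinductive types, and the theory $\CZF^-+\AFA$, in which the
Anti-Foundation Axiom \cite{aczel88} replaces Set Induction. They hoped
that it would lead to independence results. They also asked for a
relevant example of a coinductive pretopos that lacks W-types.

The known type-theoretic and categorical models assume more than a
coinductive pretopos provides. Lindstr\"om \cite{lindstrom} and Rathjen
\cite{rathjen03} work in type theory with a universe. Van den Berg and De
Marchi \cite{bdm2} start from a class of small maps, and observe that
M-types then turn out to be unnecessary. Shulman \cite{shulman} derives
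set-theoretic axioms from matching axioms imposed on a category. There are
also representation theorems for arbitrary toposes and locally cartesian
closed pretoposes \cite{abss,aw}, but the set theories involved have
atoms, and have neither $\AFA$ nor $\REA$.

In this paper, we establish the correspondence with no further assumption
on the category. The set theory that fits is $\CZF^-+\AFA+\REA$. Its sets
form a coinductive pretopos (Proposition~\ref{prop:sets}). Conversely,
every small coinductive pretopos is a full subcategory, closed under all
the structure, of the category of sets of an extension of this theory
(Theorem~\ref{thm:embedding}). So the set theory proves exactly those
statements of the internal language that hold in the category
(Corollary~\ref{cor:conservative}), and any counterexample in a
coinductive pretopos is an independence result for non-well-founded sets.

The same construction shows that the theory is conservative over Heyting
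arithmetic $\HA$, even with the Presentation Axiom
(Theorem~\ref{thm:HA}). Without $\REA$, results of this kind are due to
Beeson \cite{beeson80} and, in the presence of anti-foundation axioms, to
Gordeev \cite{gordeev}; what is new here is $\REA$. The best upper bound
we know of for $\CZF^-+\REA$ is the ordinal $\Gamma_0$, which follows from
the work of Crosilla and Rathjen on inaccessible sets \cite{cr}. With Set
Induction, $\REA$ gives the strength of $\Delta^1_2$-comprehension with
bar induction \cite{gr}. Lastly, we answer the question on examples: the
exact completion of the category of arithmetical partial equivalence
relations is a coinductive pretopos without W-types
(Theorem~\ref{thm:noW}).

The main obstacle is the absence of choice. Both bisimulations and regular
sets involve choosing witnesses along arbitrary covers, and these cannot
be collected into one object. However, a derivation mentions only finitely
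many covers. We close those under composition, using non-well-founded
trees that have at least one leaf, and take sheaves for the resulting
topology. There, M-types suffice to build both the greatest bisimulations
and the regular sets. A glueing argument then shows that the embedding is
full.

Several ingredients are borrowed. Sets are graphs up to bisimulation, as
in \cite{aczel88}, and unbounded quantifiers are interpreted by forcing
over the category, as in \cite{abss}. Regular sets are built from trees,
as in \cite{aczel86,mp02}. Our grafting of trees is the substitution of
\cite{aamv}. The arithmetical part uses the method of Goodman and Beeson
\cite{beeson79}, in the form given in \cite{bs}.

\section{Setting the stage}

Our metatheory is classical. By an \emph{M-category} we mean a small
locally cartesian closed category with finite limits, finite disjoint
sums, a natural number object $\NN$ and M-types. The last condition says
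that, for every $f:B\to A$, the polynomial functor
\[ P_f(X)=\Sigma_{a\in A}X^{B_a} \]
has a final coalgebra $M_f$. Its structure map is invertible, and we write
$\sup$ for the inverse. A \emph{coinductive pretopos} is an exact
M-category. A \emph{cover} is a regular epimorphism; covers are stable
under pullback, by local cartesian closure. A functor between coinductive
pretoposes \emph{preserves the structure} if it preserves finite limits,
finite sums, covers, dependent products, $\NN$ and M-types. We use the
internal type theory freely, writing $X_a$ for the fibres of a map
$X\to A$.

\subsection{Trees and paths}

If a $P_f$-coalgebra sends $x$ to $(a,t)$, we call $a$ the \emph{label} of
$x$ and $t(b)$ its $b$-th \emph{child}. A \emph{path} from $x_0$ is a
finite sequence $\langle x_0,b_0,x_1,\dots,x_n\rangle$ in which $x_{i+1}$
is the $b_i$-th child of $x_i$. Paths form an object, whose construction
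needs no quotients. Induction on the length shows that a coalgebra
morphism $h$ induces a bijection between the paths from $x$ and those from
$h(x)$.

We shall use the following results from \cite{bdm} (Sections 2.3, 3 and 5
of the 2004 version).

\begin{proposition}\label{prop:bdm}
  \begin{enumerate}
  \item[(i)] In a locally cartesian closed pretopos with a natural number
    object, suppose that there is a monomorphism $P_f(X)+1\to X$. Then
    $M_f$ exists, and it is constructed from this monomorphism by finite
    limits, finite sums, dependent products and recursion on $\NN$.
  \item[(ii)] Slices of a coinductive pretopos are coinductive
    pretoposes, and reindexing preserves the structure.
  \item[(iii)] The presheaves on an internal category in a coinductive
    pretopos form a coinductive pretopos.
  \end{enumerate}
\end{proposition}

In a coinductive pretopos, we can take for $X$ in (i) the final coalgebra
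of $P_f(-)+1$. Hence a functor between coinductive pretoposes which
preserves the rest of the structure also preserves M-types.

\subsection{Set theory without foundation}

Write $\mathsf{B}(x\in a,y\in b)\,\phi$ for
$\forall x\in a\,\exists y\in b\,\phi\wedge\forall y\in b\,\exists x\in
a\,\phi$. The intuitionistic theory $\CZF^-$ has the axioms of
Extensionality, Pairing, Union and Bounded Separation, together with the
following.
\begin{description}
\item[Infinity.] There is a least set $\omega$ that contains $\emptyset$
  and is closed under $x\mapsto x\cup\{x\}$.
\item[Strong Collection.] $\forall x\in a\,\exists y\,\phi\to\exists b\,
  \mathsf{B}(x\in a,y\in b)\,\phi$.
\item[Subset Collection.] $\exists c\,\forall z\,(\forall x\in a\,\exists
  y\in b\,\phi\to\exists d\in c\,\mathsf{B}(x\in a,y\in d)\,\phi)$.
\end{description}
Induction on $\omega$ is thus available for bounded formulas.

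A \emph{decoration} of a relation $r\subseteq a\times a$ is a function
$\delta$ on $a$ with $\delta(x)=\{\delta(y)\mid (x,y)\in r\}$. The axiom
$\AFA$ says that every relation on a set has a unique decoration. A set
$R$ is \emph{regular} if it is inhabited and transitive and if, for
$a\in R$ and for $\phi$ of the form $(x,y)\in r$,
\begin{equation}\label{eq:regular}
  \forall x\in a\,\exists y\in R\,\phi\ \to\ \exists b\in R\,
  \mathsf{B}(x\in a,y\in b)\,\phi .
\end{equation}
The axiom $\REA$ says that every set is a subset of a regular set $R$. Its
strengthening $\uREA$ also requires $\bigcup a\in R$ for all $a\in R$. Our
models satisfy the stronger form, so we put
\[ \TT=\CZF^-+\AFA+\uREA . \]

For an extension $\TT'$ of $\CZF^-$, possibly with new constants, let
$\Def(\TT')$ be its category of definable sets. The objects are the
formulas that provably define a unique set. The arrows are the definable
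functions, up to provable equality.

\begin{proposition}\label{prop:sets}
  If $\TT'$ contains $\CZF^-+\REA$, then $\Def(\TT')$ is a coinductive
  pretopos.
\end{proposition}

\begin{proof}
  The usual constructions \cite{ar} make it a locally cartesian closed
  pretopos with a natural number object. They do not need Set Induction:
  since the finite sequences in a set form a set, recursion into a set is
  justified by bounded induction.

  Given $f:B\to A$, take a regular set $R$ having among its elements
  $2=\{0,1\}$, the elements of $A$ and $B$, and the fibres $B_a$. Applying
  \eqref{eq:regular} to $2$ shows that $R$ is closed under unordered
  pairs, hence under ordered pairs. Applying it to $B_a$ then shows that
  every function $B_a\to R$ belongs to $R$. So $P_f(R)\subseteq R$. As
  $\emptyset\in R$ is not an ordered pair, there is an injection
  $P_f(R)+1\to R$. The proof of Proposition~\ref{prop:bdm}(i) takes place
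  in the internal logic, so it can be carried out in $\CZF^-$, and gives
  a final coalgebra.

  To get a definable one, replace each element by the set of sequences
  $\langle a_0,b_0,\dots,a_n\rangle$ of labels and branches along the
  paths from it. This is injective, because having the same set of
  sequences is a bisimulation. The image does not depend on the final
  coalgebra that we started with.
\end{proof}

\section{M-types and covers}

In this section, we place an M-category inside a topos of sheaves, in such
a way that existential quantification is described by a polynomial
functor. M-types are used twice: to produce the topology, and to produce
greatest bisimulations.

\subsection{Grafting}

Call a map \emph{$\Sigma$-closed} if its pullbacks include all
isomorphisms and are closed under composition.

\begin{lemma}\label{lem:graft}
  In an M-category, every map $f:B\to A$ is a pullback of a
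  $\Sigma$-closed map.
\end{lemma}

\begin{proof}
  Extend the signature $f$ by a constant $\bot$ and a unary symbol $\tau$,
  and let $U$ be the M-type of the extended signature. For an element $x$
  of any coalgebra, let $\Leaf(x)$ be the object of paths from $x$ whose
  last element has label $\bot$. We claim that
  \[ \pi:\Sigma_{u\in U}\Leaf(u)\longrightarrow U \]
  is as required. The tree $\bot$ has exactly one leaf, so isomorphisms
  are pullbacks of $\pi$. The tree with label $a$ and all children $\bot$
  has $B_a$ as its object of leaves, so $f$ is a pullback of $\pi$.

  A composable pair of pullbacks of $\pi$ is given by maps $u:\Gamma\to U$
  and $v:\Sigma_{\gamma}\Leaf(u\gamma)\to U$. Let $Q$ be the object of
  pairs $(\gamma,p)$, with $p$ a path from $u\gamma$. Extend the coalgebra
  structure of $U$ to $Q+U$ as follows. If $p$ ends in a tree with label
  $a\neq\bot$, then $(\gamma,p)$ has label $a$, and its $b$-th child is
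  $(\gamma,p')$, where $p'$ extends $p$ along $b$. If $p$ is a leaf, then
  $(\gamma,p)$ has label $\tau$, and its only child is $v(\gamma,p)\in U$.
  This case distinction is decidable.

  Put $z_\gamma=(\gamma,\langle u\gamma\rangle)$. No element of $Q$ has
  label $\bot$, so a leaf of $z_\gamma$ passes from $Q$ to $U$ exactly
  once, at a position found by bounded search. The part in $Q$ is
  determined by its last element $(\gamma,p)$, where $p$ is a leaf of
  $u\gamma$. The part in $U$ is a leaf of $v(\gamma,p)$. Conversely, any
  two such leaves determine a leaf of $z_\gamma$. Hence
  \[ \Leaf(z_\gamma)\cong\Sigma_{p\in\Leaf(u\gamma)}\Leaf(v(\gamma,p)). \]
  The coalgebra morphism $h:Q+U\to U$ gives
  $\Leaf(z_\gamma)\cong\Leaf(hz_\gamma)$. So the composite is the pullback
  of $\pi$ along $\gamma\mapsto hz_\gamma$.
\end{proof}

\begin{corollary}\label{cor:graft}
  In a coinductive pretopos, every cover $c$ is a pullback of a
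  $\Sigma$-closed cover $\lambda_c$. The construction commutes with
  structure-preserving functors.
\end{corollary}

\begin{proof}
  Build $\pi$ from $c$ as above, and factor it as a cover $\lambda_c$
  followed by a monomorphism. The pullbacks of $\lambda_c$ are exactly
  those pullbacks of $\pi$ which are covers. These include $c$ and the
  isomorphisms, and they are closed under composition.
\end{proof}

\begin{remark}
  The codomain of $\lambda_c$ consists of the trees with at least one
  leaf. One would normally close a family of covers under composition by
  an inductive definition. Well-foundedness is not needed, because having
  a leaf is already preserved by grafting.
\end{remark}

\subsection{Small predicates}

From here to the end of Section~\ref{sec:represent}, fix an M-category
$\ct{C}$ and a $\Sigma$-closed cover $\lambda:L\to S$ in it. We call the
pullbacks of $\lambda$ \emph{$\lambda$-covers}. A finite sum of
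$\lambda$-covers is again one, since sums are disjoint and stable.

Declare a sieve on $\Gamma$ to be covering if it contains all components
of some $\lambda$-cover $\Gamma_1+\dots+\Gamma_n\to\Gamma$, with $n\geq0$.
The closure properties of $\lambda$-covers make this a Grothendieck
topology. It is subcanonical, because $\lambda$-covers are stable regular
epimorphisms. We identify $\ct{C}$ with the full subcategory of
representables in the sheaf topos $\Sh(\ct{C})$. The inclusion preserves
finite limits, finite sums and dependent products, and sends
$\lambda$-covers to epimorphisms. In general, $\NN$ is not the natural
number object of $\Sh(\ct{C})$.

Logical formulas will now be read in $\Sh(\ct{C})$, by Kripke--Joyal
forcing \cite[VI.7]{mm}. The stages $\Gamma$ are always objects of
$\ct{C}$. Witnesses can be glued over finite sums, so for every sheaf $Y$
we have:
\begin{equation}\label{eq:exists}
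  \begin{array}{l}
  \Gamma\Vdash\exists y\in Y\,\phi(y)\ \text{ iff there are a
  $\lambda$-cover }\Gamma'\to\Gamma\\
  \text{and a map }y:\Gamma'\to Y\text{ such that }\Gamma'\Vdash\phi(y).
  \end{array}
\end{equation}

For a map $X\to A$ in $\ct{C}$, let $\im{X}$ be its image in
$\Sh(\ct{C})$. A subsheaf of $A$ of this form is a \emph{small predicate}
on $A$. Define another map $\Diamond X\to A$ in $\ct{C}$ by
\[ (\Diamond X)_a=\Sigma_{s\in S}(X_a)^{L_s}. \]

\begin{lemma}\label{lem:small}
  \begin{enumerate}
  \item[(i)] A map $\Gamma\to A$ factors through $\im{X}$ if and only if
    it lifts to $\Diamond X$.
  \item[(ii)] Given $X\to B$ and $f:B\to A$ in $\ct{C}$, a map
    $\Gamma\to A$ factors through $\forall_f\im{X}$ if and only if it
    lifts to $\Pi_f\Diamond X$.
  \item[(iii)] Small predicates include the subobjects in $\ct{C}$. They
    are closed under $\wedge$, $\vee$, $\to$, and under substitution,
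    $\exists$ and $\forall$ along maps of $\ct{C}$.
  \item[(iv)] Let $P$ be a small predicate on $\Gamma\times\NN$. If
    $P(\gamma,0)$ and $P(\gamma,n)\to P(\gamma,n+1)$ are valid, then so is
    $P(\gamma,n)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A lift to $\Diamond X$ consists of a map $s:\Gamma\to S$ and a map
  $s^*L\to X$ over $A$. So (i) is an instance of \eqref{eq:exists}. For
  (ii), apply (i) to $\Gamma\times_AB\to B$ and transpose.

  By (ii), $\forall_f\im{X}=\im{\Pi_f\Diamond X}$. Substitution and
  conjunction are given by pullbacks, disjunction by sums, and $\exists$
  by composition. The implication $\im{X}\to\im{Y}$ is
  $\forall_p\,p^*\im{Y}$, where $p$ is the map $X\to A$. This proves
  (iii).

  For (iv), let $P=\im{X}$. By (i), the projection
  $\Diamond X\to\Gamma\times\NN$ factors through $P$, and hence so does
  its composite with the successor. By (i) again, there are maps
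  $\Gamma\to\Diamond X$ over zero and $\Diamond X\to\Diamond X$ over the
  successor. Recursion in $\ct{C}$ yields a section of the projection.
\end{proof}

A \emph{graph} $G$ in $\ct{C}$ has an object of nodes $G_0$, an object of
edges $G_1$, and source and target maps. We write $G(x)$ for the edges
with source $x$, and $\partial e$ for the target of $e$. The formula
$x\rightsquigarrow x'$ means $\exists e\in G(x)\,(\partial e=x')$. A
predicate $P$ on $G_0\times H_0$ is a \emph{bisimulation} if $P(x,y)$
implies
\begin{equation}\label{eq:bisim}
  \begin{array}{l}
  \forall e\in G(x)\,\exists e'\in H(y)\,P(\partial e,\partial e')
  \quad\text{and}\\
  \forall e'\in H(y)\,\exists e\in G(x)\,P(\partial e,\partial e').
  \end{array}
\end{equation}

\begin{proposition}\label{prop:bisim}
  Between any two graphs $G$ and $H$ in $\ct{C}$ there is a greatest small
  bisimulation.
\end{proposition}

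\begin{proof}
  Put $Z=G_0\times H_0$. For $X\to Z$ in $\ct{C}$, let $\Phi(X)\to Z$ have
  as its fibre over $(x,y)$
  \[ \Pi_{e\in G(x)}\Diamond\bigl(\Sigma_{e'\in H(y)}
       X_{(\partial e,\partial e')}\bigr)\ \times\
     \Pi_{e'\in H(y)}\Diamond\bigl(\Sigma_{e\in G(x)}
       X_{(\partial e,\partial e')}\bigr). \]
  By Lemma~\ref{lem:small}(ii), a map into $Z$ satisfies \eqref{eq:bisim}
  for $P=\im{X}$ exactly when it lifts to $\Phi(X)$. So $\im{X}$ is a
  bisimulation if and only if $X$ admits a $\Phi$-coalgebra structure. It
  is therefore enough to find a $\Phi$-coalgebra which receives a map over
  $Z$ from every other one.

  Distributing products over sums, we can write
  \[ \Phi(X)_z\cong\Sigma_{k\in K_z}\Pi_{j\in J_k}X_{\sigma(j)} \]
  for maps $J\to K\to Z$ and $\sigma:J\to Z$. Here $K=\Phi(1)$, and $J_k$
  is the sum of the fibres of $\lambda$ that $k$ assigns to the edges. The
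  M-type of $J\to K$ lies over $Z$, through the label of the root. Let $W$
  be its subobject of trees $t$ such that, on every path
  $\langle t_0,j_0,\dots,t_n\rangle$ from $t$, each $t_{i+1}$ lies over
  $\sigma(j_i)$. The $j$-th child of a tree in $W$ is in $W_{\sigma(j)}$,
  so $W$ is a $\Phi$-coalgebra.

  Any $\Phi$-coalgebra $X$ is a coalgebra for the polynomial functor of
  $J\to K$, and thus maps to the M-type over $Z$. Paths lift along this
  map, and all paths in $X$ satisfy the condition above. So the map
  factors through $W$.
\end{proof}

\section{M-types and sets}

We now build a model of $\TT$ in $\Sh(\ct{C})$. Its universe is a sheaf,
and is not required to lie in $\ct{C}$.

\subsection{The universe}

Identities, converses and composites of small bisimulations are small
bisimulations. Therefore the greatest ones together form an equivalence
relation on the sum $\coprod_GG_0$, taken in $\Sh(\ct{C})$ over all graphs
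of $\ct{C}$. Let $V$ be the quotient, with its jointly epimorphic maps
\[ d_G:G_0\longrightarrow V. \]
Thus $d_G(x)=d_H(y)$ is the greatest small bisimulation between $G$ and
$H$. Let $\in$ be the least relation on $V$ such that
$x\rightsquigarrow x'$ implies $d_G(x')\in d_G(x)$, for all $G$. Since
equality is a bisimulation, the map $h=d_G$ satisfies
\begin{equation}\label{eq:dec}
  v\in h(x)\ \leftrightarrow\ \exists x'\,(x\rightsquigarrow x'\wedge
  v=h(x')).
\end{equation}

\begin{lemma}\label{lem:V}
  \begin{enumerate}
  \item[(i)] Every map $\Gamma\to V$ factors through some $d_G$ after
    composition with a $\lambda$-cover $\Gamma'\to\Gamma$.
  \item[(ii)] A bounded formula with parameters $\Gamma\to V$ defines a
    small predicate on $\Gamma$.
  \item[(iii)] $V$ satisfies Extensionality.
  \item[(iv)] The only map $h:G_0\to V$ satisfying \eqref{eq:dec} is
    $d_G$.
  \end{enumerate}
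\end{lemma}

\begin{proof}
  (i) There is a $\lambda$-cover $\Gamma_1+\dots+\Gamma_n\to\Gamma$ such
  that, on each summand, the map factors through some graph. Take for $G$
  the sum of these graphs. The inclusion of a summand is a small
  bisimulation, so it commutes with the maps to $V$.

  (ii) Suppose first that each parameter factors through some $d_G$.
  Equations between such parameters are small. By \eqref{eq:dec},
  membership and bounded quantifiers reduce to quantifiers over edges. So
  the claim follows by induction from Lemma~\ref{lem:small}(iii). In
  general, the parameters factor in this way on a $\lambda$-cover
  $c:\Gamma'\to\Gamma$. Any predicate $P$ on $\Gamma$ equals
  $\exists_c\,c^*P$, so it is small if $c^*P$ is.

  (iii) The predicate ``$d_G(x)$ and $d_H(y)$ have the same elements'' is
  small by (ii). It is a bisimulation by \eqref{eq:dec}, since equal sets
  have the same elements. So it implies $d_G(x)=d_H(y)$.

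  (iv) By (i), there is a graph $H$ with
  $\forall x\,\exists y\,(h(x)=d_H(y))$. The predicate $h(x)=d_H(y)$ is
  small by (ii), and a bisimulation by \eqref{eq:dec}. So it implies
  $d_G(x)=d_H(y)$.
\end{proof}

Given a map $X\to\Gamma$ in $\ct{C}$, we say that $g:X\to V$
\emph{enumerates} $a:\Gamma\to V$ if the elements of $a(\gamma)$ are
exactly the $g(i)$ with $i\in X_\gamma$. We then write
$a=\{g(i)\mid i\in X_\gamma\}$.

\begin{lemma}\label{lem:enum}
  Every $a:\Gamma\to V$ has an enumeration. Conversely, for every
  $X\to\Gamma$ in $\ct{C}$, every $g:X\to V$ enumerates a unique
  $a:\Gamma\to V$.
\end{lemma}

\begin{proof}
  On some $\lambda$-cover $\Gamma'\to\Gamma$, the map $a$ has the form
  $d_Gx$. Let $X$ consist of the pairs $(\gamma',e)$ with
  $e\in G(x\gamma')$, and put $g(\gamma',e)=d_G(\partial e)$.

  For the converse, replace $X$ by a $\lambda$-cover, so that $g=d_Gx$.
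  Form a graph $H$ with nodes $G_0+\Gamma$ and edges $G_1+X$, where
  $i\in X_\gamma$ is an edge from $\gamma$ to $x(i)$. The inclusion of $G$
  is a small bisimulation, so $g$ enumerates the restriction of $d_H$ to
  $\Gamma$. Uniqueness follows from Extensionality.
\end{proof}

\subsection{The axioms}

We begin with regular sets. Here the grafting lemma is used a second time.

\begin{proposition}\label{prop:regular}
  For every graph $G$, there is a global element $R$ of $V$ which contains
  all the $d_G(x)$, is transitive and closed under unions, and satisfies
  \eqref{eq:regular} for all $a\in R$ and all formulas $\phi$.
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lem:graft} to the sum of $\lambda$ and the source map
  $G_1\to G_0$. This gives a $\Sigma$-closed map $\pi$ of which both are
  pullbacks. Regard $M=M_\pi$ as a graph, with one edge from a tree for
  each branch at its root, pointing to the corresponding child. Put
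  \[ R=\{d_M(t)\mid t\in M\}. \]
  This set is transitive, by \eqref{eq:dec}. The graph $G$ underlies a
  $P_\pi$-coalgebra, and the resulting map $G_0\to M$ is a small
  bisimulation. So $R$ contains every $d_G(x)$. Moreover, if $X\to\Gamma$
  is the pullback of $\pi$ along $u$, and $t:X\to M$ is any map, then
  \begin{equation}\label{eq:sup}
    \{d_M(t(i))\mid i\in X_\gamma\}=d_M(\sup(u,t))\in R .
  \end{equation}

  Now let $\Gamma\Vdash a\in R$. On passing to a $\lambda$-cover, we may
  assume that $a$ factors through $d_M$. Then $a$ is enumerated by a map
  $d_Mt$, with $t:X\to M$ and $X\to\Gamma$ a pullback of $\pi$. Repeating
  this for $d_Mt$, we get an enumeration of $\bigcup a$ through $d_M$,
  indexed by a composite of two pullbacks of $\pi$. So $\bigcup a\in R$,
  by \eqref{eq:sup}.

  Finally, suppose that
  $\Gamma\Vdash\forall x\in a\,\exists y\in R\,\phi(x,y)$. Then
  $X\Vdash\exists t'\in M\,\phi(d_Mt,d_Mt')$. By \eqref{eq:exists}, there
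  are a $\lambda$-cover $X'\to X$ and a witness $t':X'\to M$. The
  composite $X'\to\Gamma$ is a pullback of $\pi$, so the set $b$
  enumerated by $d_Mt'$ is in $R$. As $X'\to X$ is an epimorphism of
  sheaves, $\Gamma\Vdash\mathsf{B}(x\in a,y\in b)\,\phi$.
\end{proof}

\begin{theorem}\label{thm:model}
  For every M-category $\ct{C}$ and $\Sigma$-closed cover $\lambda$ in it,
  $(V,\in)$ is a model of $\TT$ in $\Sh(\ct{C})$.
\end{theorem}

\begin{proof}
  Extensionality has been proved. Proposition~\ref{prop:regular} gives
  $\uREA$, because the $d_G$ are jointly epimorphic. It also gives Subset
  Collection: take for $c$ a set $R$ as in that proposition with
  $\{a,b\}\in R$.

  For the other axioms, we work at a stage $\Gamma$ where the parameters
  are defined, and form sets by Lemma~\ref{lem:enum}. Let $g:X\to V$
  enumerate the parameter $a$.

  \emph{Pairing and Union.} A pair is enumerated by a map on
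  $\Gamma+\Gamma$. If $h:Y\to V$ enumerates $g$ over $X$, then it
  enumerates $\bigcup a$ over $\Gamma$.

  \emph{Bounded Separation.} For bounded $\phi$, the predicate $\phi(g)$
  on $X$ is the image of some $Y\to X$ in $\ct{C}$. The composite
  $Y\to X\to V$ enumerates $\{x\in a\mid\phi(x)\}$.

  \emph{Strong Collection.} If
  $\Gamma\Vdash\forall x\in a\,\exists y\,\phi(x,y)$, then
  $X\Vdash\exists y\,\phi(g,y)$. By \eqref{eq:exists}, there is a witness
  $y:X'\to V$ on a $\lambda$-cover of $X$. Take
  $b=\{y(i)\mid i\in X'_\gamma\}$.

  \emph{Infinity.} Consider the graph on $\NN$ with an edge from $n$ to
  each $m<n$, and write $\bar n$ for the image of $n$ in $V$. Then
  $\bar0=\emptyset$ and $\overline{n+1}=\bar n\cup\{\bar n\}$. Put
  $\omega=\{\bar n\mid n\in\NN\}$. If $a$ contains $\emptyset$ and is
  closed under successor, then Lemma~\ref{lem:small}(iv), applied to the
  small predicate $\bar n\in a$, gives $\omega\subseteq a$.

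  \emph{Anti-Foundation.} Let $\Gamma\Vdash r\subseteq a\times a$. The
  predicate $(g(i),g(j))\in r$ on $X\times_\Gamma X$ is small, so it is
  the relation $i\rightsquigarrow j$ of a graph $H$ with $H_0=X$. If
  $i,i'\in X_\gamma$ and $g(i)=g(i')$, then $d_H(i)$ and $d_H(i')$ have
  the same elements, by \eqref{eq:dec}, and so are equal. Hence
  \[ \delta=\{(g(i),d_H(i))\mid i\in X_\gamma\} \]
  is a function on $a$. It is a decoration, again by \eqref{eq:dec}. If
  $\delta':\Gamma\to V$ is any decoration of $r$, then the map
  $i\mapsto\delta'(g(i))$ satisfies \eqref{eq:dec} for $H$, so it equals
  $d_H$ by Lemma~\ref{lem:V}(iv). Thus $\delta'=\delta$. Since $\Gamma$
  was arbitrary, uniqueness is forced.
\end{proof}

\begin{remark}\label{rem:omega}
  The map $n\mapsto\bar n$ is monic. Indeed, Lemma~\ref{lem:small}(iv)
  proves $\forall m<n\,(\bar m\notin\bar m)$, whereas $m<n$ gives
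  $\bar m\in\bar n$. So $\NN$ is the object of elements of $\omega$. By
  the same lemma, addition and multiplication on $\omega$ agree with those
  on $\NN$.
\end{remark}

\section{Objects as sets}

It remains to find the original category inside the model. There are two
difficulties. An object may be unrelated to any pure set, as happens for a
non-trivial action of a group. Also, each model respects only some of the
covers.

\subsection{Separated objects}\label{sec:represent}

Suppose that an object $A$ of $\ct{C}$ comes with a monomorphism
$\iota:A\to V$. Then it is the object of elements of the set
$\widehat A=\{\iota(a)\mid a\in A\}$. An arrow $f:A\to B$ between two such
objects gives a function
$\widehat f=\{(\iota(a),\iota(fa))\mid a\in A\}$.

\begin{lemma}\label{lem:hat}
  This assignment respects identities and composition. Every global
  element of $V$ which is a function $\widehat A\to\widehat B$ equals
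  $\widehat f$ for a unique $f$. If a diagram of such objects exhibits a
  finite limit, a finite sum, a dependent product or $\NN$, then $V$
  satisfies the statement that its image is a diagram of sets of the same
  kind. Finally, $\lambda$-covers become surjections.
\end{lemma}

\begin{proof}
  A function $\widehat A\to\widehat B$ determines a functional relation
  from $A$ to $B$ in $\Sh(\ct{C})$, hence an arrow, and $\ct{C}$ is a full
  subcategory. Identities, composites, finite limits, sums and surjections
  are described by statements about elements, which hold in $\Sh(\ct{C})$.
  For a dependent product $\Pi_fX$, we need that every set-theoretic
  section of $\widehat X$ over a fibre of $\widehat f$ is named by a
  unique element of $\Pi_fX$. Such a section is a functional relation, so
  it is named by a unique element of the dependent product in
  $\Sh(\ct{C})$, which is the one in $\ct{C}$. For $\NN$, the set
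  $\{(\iota(n),\bar n)\mid n\in\NN\}$ is an isomorphism with $\omega$ that
  respects zero and successor.
\end{proof}

We say that a subobject $\rho$ of $\NN\times A$ in $\ct{C}$
\emph{separates} $A$ if
\begin{equation}\label{eq:sep}
  \forall a,a'\in A\,\bigl(\forall n\,(\rho(n,a)\to\rho(n,a'))\to
  a=a'\bigr).
\end{equation}
This formula is interpreted by finite limits and dependent products, so it
means the same in $\ct{C}$ and in $\Sh(\ct{C})$. When it holds, the map
\begin{equation}\label{eq:iota}
  \iota(a)=\{\bar n\mid\rho(n,a)\}
\end{equation}
is a monomorphism $A\to V$, by Remark~\ref{rem:omega}.

\subsection{The model of a cover}

Any object can be made separated by passing to presheaves. This plays the
part of the classical transfer from permutation models to pure sets
(compare \cite{freyd}). For an internal poset $P$ in a coinductive
pretopos $\ct{D}$, let $\ct{D}^P$ be the category of covariant diagrams on
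$P$. It is a coinductive pretopos, by Proposition~\ref{prop:bdm}(iii).

\begin{lemma}\label{lem:constant}
  If $P$ has a least element, then the constant diagram functor
  $\Delta:\ct{D}\to\ct{D}^P$ is full and faithful and preserves the
  structure. If $P$ is the poset $A^*$ of finite lists in $A$, ordered by
  extension, then $\Delta A$ is separated.
\end{lemma}

\begin{proof}
  A map between constant diagrams equals its component at the least
  element, so $\Delta$ is full and faithful. Finite limits, sums, covers
  and $\NN$ are computed pointwise. An element of $\Pi_{\Delta f}\Delta X$
  at $p$ is a compatible family of sections indexed by the $q\geq p$, and
  compatibility says that the family is constant. So $\Delta$ preserves
  dependent products, and hence M-types.

  For lists, let $\rho(n,a)$ hold at $p$ if $p$ has an $n$-th entry, equal
  to $a$. Suppose that $p$ forces $\forall n\,(\rho(n,a)\to\rho(n,a'))$.
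  Append $a$ to $p$, and let $n$ be its position. The longer list forces
  $\rho(n,a)$, hence $\rho(n,a')$, and so $a=a'$.
\end{proof}

Now let $c:B\to A$ be a cover in $\ct{D}$. Apply Theorem~\ref{thm:model}
to $\ct{C}=\ct{D}^{A^*}$ and to the cover $\lambda_{\Delta c}$ of
Corollary~\ref{cor:graft}, and call the resulting model $V(\ct{D},c)$. By
Lemmas~\ref{lem:hat} and \ref{lem:constant}, all subobjects of $A$, and
all arrows between them, are represented in this model. Those arrows that
are pullbacks of $c$ become surjections.

\begin{lemma}\label{lem:local}
  Let $U$ be a subobject of $1$ in $\ct{D}$. If a sentence, with
  represented objects and arrows as parameters, holds in $V(\ct{D},c)$,
  then it holds of their restrictions in $V(\ct{D}/U,U^*c)$.
\end{lemma}

\begin{proof}
  We check that the second model is the restriction of the first to $U$.
  This suffices, since pullback to a slice of a topos is a logical
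  functor.

  The functor $U^*$ preserves lists, so the category of diagrams built
  from $U^*c$ is $\ct{C}/\Delta U$. Its relation $\rho$ is the restriction
  of the one in $\ct{C}$, and so is its cover $\lambda$, by
  Proposition~\ref{prop:bdm}(ii) and Corollary~\ref{cor:graft}. Hence it
  carries the induced topology, and its sheaves form
  $\Sh(\ct{C})/\Delta U$. The graphs and small predicates of
  $\ct{C}/\Delta U$ are those of $\ct{C}$ that lie over $\Delta U$.
  Moreover, for any graph $G$ in $\ct{C}$, the inclusion of
  $\Delta U\times G$ is a small bisimulation. So $\Delta U\times V$ is
  covered by the graphs over $\Delta U$, and is the universe of the slice,
  with the same membership and the same map \eqref{eq:iota}.
\end{proof}

\subsection{The embedding}

Let $\ct{E}$ be a coinductive pretopos. Add to the language of set theory
a constant $\dot A$ for each object and a constant $\dot f$ for each
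arrow. Let $\TT[\ct{E}]$ consist of $\TT$, axioms saying that these
constants form a functor, and one axiom for each diagram in $\ct{E}$ which
exhibits a finite limit, a finite sum, a cover, a dependent product or
$\NN$, saying that its image is a diagram of sets of the same kind. For
every extension $\TT'$ of $\TT[\ct{E}]$, the constants define a functor
$\ct{E}\to\Def(\TT')$. It preserves the structure, M-types included, by
the observation after Proposition~\ref{prop:bdm}.

\begin{theorem}\label{thm:embedding}
  For every small coinductive pretopos $\ct{E}$, there are an extension
  $\TT_{\ct{E}}$ of $\CZF^-+\AFA+\uREA$ and a full, faithful and
  structure-preserving functor
  \[ \ct{E}\longrightarrow\Def(\TT_{\ct{E}}). \]
\end{theorem}

\begin{proof}
  The plan is to let $\TT_{\ct{E}}$ be the theory of all models that
  respect sufficiently many covers. We choose the class of models so that
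  any two of them are restrictions of a third, and this will give
  fullness.

  A \emph{frame} $\ct{F}$ is a finite poset $P$ with a least element $0$,
  together with finite sets $F_p$ of covers of $\ct{E}$, such that
  $F_p\subseteq F_q$ for $p\leq q$. We call $F_0$ its \emph{root}. Let
  $c_{\ct{F}}$ be the cover in $\ct{E}^P$ whose component at $p$ is the
  sum of the members of $F_p$, with inclusions of summands as transition
  maps. Put
  \[ V(\ct{F})=V(\ct{E}^P,c_{\ct{F}}). \]
  If $\id_A\in F_0$, then $\Delta A$ is a subobject of the codomain of
  $c_{\ct{F}}$, through the summand indexed by $\id_A$. This interprets
  the constant $\dot A$ in $V(\ct{F})$, and also $\dot f$ for every arrow
  between two such objects. If $c\in F_0$, then $\Delta c$ is a pullback
  of $c_{\ct{F}}$.

  Let $\TT_{\ct{E}}$ consist of the sentences $\phi$ for which there is a
  finite set $F$ of covers such that $\phi$ is interpreted and valid in
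  $V(\ct{F})$ whenever the root of $\ct{F}$ contains $F$. Derivations are
  finite, so $\TT_{\ct{E}}$ is closed under intuitionistic consequence. It
  contains $\TT$, by Theorem~\ref{thm:model}. It contains the other axioms
  of $\TT[\ct{E}]$ by Lemmas~\ref{lem:hat} and \ref{lem:constant}, since
  each of them mentions finitely many objects and at most one cover. So we
  have a structure-preserving functor $\ct{E}\to\Def(\TT_{\ct{E}})$.

  By the same two lemmas, whenever $\dot A$ and $\dot B$ are interpreted
  in $V(\ct{F})$, every global function between them is the interpretation
  of $\dot f$ for a unique $f:A\to B$ in $\ct{E}$. In particular, the
  functor is faithful.

  For fullness, let $\phi(h)$ define a function $\dot A\to\dot B$ in
  $\TT_{\ct{E}}$. Choose $F$ such that it does so in $V(\ct{F})$ for every
  frame whose root contains $F$. For each such frame, there is a unique
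  $f_{\ct{F}}:A\to B$ such that $\phi(\dot f_{\ct{F}})$ holds in
  $V(\ct{F})$. Given two such frames $\ct{F}'$ and $\ct{F}''$, form a
  frame $\ct{F}$ by placing them side by side above a new least element,
  with root $F$. Let $P'\subseteq P$ be the posets of $\ct{F}'$ and
  $\ct{F}$, and let $U$ be the subobject of $1$ in $\ct{E}^P$ which is $1$
  on $P'$ and $0$ elsewhere. Then $\ct{E}^P/U\simeq\ct{E}^{P'}$, and
  $c_{\ct{F}}$ restricts to $c_{\ct{F}'}$. By Lemma~\ref{lem:local},
  $\phi(\dot f_{\ct{F}})$ holds in $V(\ct{F}')$, so
  $f_{\ct{F}'}=f_{\ct{F}}$. In the same way, $f_{\ct{F}''}=f_{\ct{F}}$.
  Hence a single arrow $f$ works for all frames whose root contains $F$,
  and $\phi(\dot f)$ belongs to $\TT_{\ct{E}}$.
\end{proof}

A sentence $\phi$ of the internal first-order language of $\ct{E}$ has a
translation $\dot\phi$ into set theory, in which variables of type $A$
range over $\dot A$.

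\begin{corollary}\label{cor:conservative}
  A sentence $\phi$ holds in $\ct{E}$ if and only if $\TT[\ct{E}]$ proves
  $\dot\phi$.
\end{corollary}

\begin{proof}
  Structure-preserving functors preserve the interpretation of first-order
  logic. If $\phi$ holds, apply this to $\ct{E}\to\Def(\TT[\ct{E}])$. If
  $\dot\phi$ is provable, then the subobject of $1$ defined by $\phi$
  becomes an isomorphism in $\Def(\TT_{\ct{E}})$. A full and faithful
  functor reflects isomorphisms, so $\phi$ holds.
\end{proof}

\begin{remark}
  One may take for $\ct{E}$ the coinductive pretopos presented by any
  collection of types, terms and axioms. So $\TT$ is conservative over the
  extensional type theory of these categories, which has quotients and
  M-types but no universes, and it remains so under arbitrary hypotheses
  in that language. Also, every small topos with a natural number object
  is a coinductive pretopos \cite{bdm}. A statement of finite-type
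  arithmetic that fails in any such topos is therefore unprovable in
  $\TT$.
\end{remark}

\section{M-types and arithmetic}

In this section, we apply Theorem~\ref{thm:model} to categories of partial
equivalence relations. We take $\lambda=\id_1$, so that the
$\lambda$-covers are the isomorphisms. By \eqref{eq:exists}, an
existential statement forced at a stage then has a witness at that same
stage.

\subsection{Conservativity over Heyting arithmetic}

We use the theory $\HAP$ of \cite[Section 2]{bs}. It extends $\HA$ by a
partial application $x\cdot y$, with combinators for abstraction, pairing,
successor and recursion, and it has induction for all formulas. For each
arithmetical formula $\psi(x,y)$, it also has a constant
$\varepsilon_\psi$ such that, if $\exists y\,\psi(x,y)$, then
$\varepsilon_\psi\cdot x$ is defined and $\psi(x,\varepsilon_\psi\cdot x)$.
It is proved there that $\HAP$ is conservative over $\HA$.

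Let $\ct{P}$ be the following category. An object $A$ is a formula
$x\sim_Ay$ which is provably symmetric and transitive in $\HAP$. We write
$x\in A$ for $x\sim_Ax$. An arrow is a closed term which provably maps
related numbers to related numbers, and two arrows are equal if their
values are provably related. Whenever we say that two terms are related,
this includes that they are defined.

If a formula $\theta(x)$ is provably invariant under $\sim_A$, it defines
a subobject $\{x\in A\mid\theta\}$. An arrow $g:\Gamma\to A$ factors
through it exactly when
$\forall\gamma\in\Gamma\,\theta(g\cdot\gamma)$ is provable. It follows
that, on such subobjects, the operations $\wedge$, $\to$ and $\forall$ of
$\ct{P}$ are computed by the same operations on formulas.

\begin{lemma}\label{lem:per}
  $\ct{P}$ is an M-category in which every object is separated.
\end{lemma}

\begin{proof}
  Finite limits, disjoint sums, dependent products and $\NN$ are given by
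  the standard constructions on partial equivalence relations. These use
  only the combinators and induction. An object $A$ is separated by
  $\{(n,a)\in\NN\times A\mid n\sim_Aa\}$, as one sees by taking $n=a$ in
  \eqref{eq:sep}.

  Let $f:B\to A$. Say that a coded sequence
  $\sigma=\langle b_0,\dots,b_{n-1}\rangle$ of elements of $B$ \emph{fits}
  a number $m$ if
  \[ f\cdot b_i\sim_Am\cdot\langle b_0,\dots,b_{i-1}\rangle
     \quad\text{for all }i<n. \]
  Put $m\sim_Mm'$ if $m\cdot\sigma\sim_Am'\cdot\sigma'$ whenever $\sigma$
  fits $m$ and $\sigma'$ is termwise related to $\sigma$. If
  $m\sim_Mm'$, and $\sigma$ and $\sigma'$ are termwise related, then
  induction on their length shows that $\sigma$ fits $m$ exactly when
  $\sigma'$ fits $m'$. Hence $\sim_M$ is symmetric and transitive. We make
  $M$ a coalgebra by giving $m$ the label $m\cdot\langle\rangle$ and the
  children $m_b$, where $m_b$ is the canonical code for
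  $\sigma\mapsto m\cdot(\langle b\rangle*\sigma)$.

  For an element $x$ of another coalgebra, let $x_\sigma$ be the result of
  taking children successively along $\sigma$. Let $h\cdot x$ be the code
  that sends $\sigma$ to the label of $x_\sigma$. By induction on a
  sequence $\sigma$ that fits $h\cdot x$, the element $x_\sigma$ is
  defined and depends extensionally on $x$ and $\sigma$. So $h$ is an
  arrow, and it is a coalgebra morphism because $(x_b)_\sigma$ is
  $x_{\langle b\rangle*\sigma}$. For any coalgebra morphism $k$, induction
  on the length of a fitting $\sigma$, for all $x$ at once, shows that
  $k\cdot x\cdot\sigma$ is related to the label of $x_\sigma$. So $k=h$.
\end{proof}

A set $b$ is a \emph{base} if every relation with domain $b$ contains a
function with domain $b$. The \emph{Presentation Axiom} says that every
set is the image of a base. It implies countable choice and dependent
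choice for sets \cite{aczel78}.

\begin{lemma}\label{lem:PAx}
  If $\lambda=\id_1$ and every object of $\ct{C}$ is separated, then $V$
  satisfies the Presentation Axiom, and each $\widehat A$ is a base.
\end{lemma}

\begin{proof}
  Let $g:X\to V$ enumerate $a:\Gamma\to V$, and take a monomorphism
  $\iota:X\to V$. The set $b=\{\iota(i)\mid i\in X_\gamma\}$ maps onto $a$
  by $\{(\iota(i),g(i))\mid i\in X_\gamma\}$. Suppose that, at a stage
  $\Gamma'\to\Gamma$, the set $r$ is a relation with domain $b$. Put
  $X'=\Gamma'\times_\Gamma X$. By \eqref{eq:exists}, there is $y:X'\to V$
  with $(\iota(i),y(i))\in r$. These pairs enumerate a function, since
  $\iota$ is injective on each fibre of $X'\to\Gamma'$. So $b$ is a base.
  The case $\Gamma=1$ gives the last claim.
\end{proof}

\begin{theorem}\label{thm:HA}
  The theory $\CZF^-+\AFA+\uREA$, with or without the Presentation Axiom,
  proves the same arithmetical sentences as $\HA$.
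\end{theorem}

\begin{proof}
  Arithmetical formulas are bounded in the parameters $\omega$, $+$ and
  $\times$, so the theorems of $\HA$ are provable. Conversely, let $\phi$
  be an arithmetical theorem of the set theory. By
  Theorem~\ref{thm:model} and Lemmas~\ref{lem:per} and \ref{lem:PAx}, it
  holds in the model over $\ct{P}$. By Remark~\ref{rem:omega}, it holds of
  $\NN$ in $\Sh(\ct{P})$. We may assume that $\phi$ has no disjunctions,
  since they are definable in $\HA$ from the other connectives and
  $\exists$.

  We claim that each such formula $\psi(\vec x)$ is interpreted in
  $\Sh(\ct{P})$ by $\{\vec x\in\NN^k\mid\psi\}$. This is clear for
  equations and falsity. It is preserved by $\wedge$, $\to$ and $\forall$,
  as the inclusion of $\ct{P}$ preserves these. For $\exists$, the
  projection
  \[ \{(\vec x,y)\mid\psi\}\longrightarrow\{\vec x\mid\exists y\,\psi\} \]
  has a section given by $\varepsilon_\psi$, so it is an epimorphism of
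  sheaves. This proves the claim. Hence $\{x\in1\mid\phi\}$ is all of $1$,
  which means that $\HAP$ proves $\phi$. So $\HA$ proves $\phi$.
\end{proof}

\subsection{A coinductive pretopos without W-types}

Let $\ct{A}$ be the category of arithmetically definable partial
equivalence relations on the natural numbers, with the maps tracked by
partial recursive functions.

\begin{theorem}\label{thm:noW}
  The exact completion of $\ct{A}$, as a category with finite limits, is a
  coinductive pretopos in which the polynomial functor
  $X\mapsto1+X^{\NN}$ has no initial algebra.
\end{theorem}

\begin{proof}
  The proof of Lemma~\ref{lem:per} applies to $\ct{A}$, with Kleene
  application and with truth in place of provability. Form $V$ over
  $\ct{A}$, and let $\ct{E}$ be the category of its global elements and
  the global functions between them. This is the category of definable
  sets of the theory of $V$ with a constant for each global element. So it
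  is a coinductive pretopos, by Proposition~\ref{prop:sets}.

  By Lemma~\ref{lem:hat}, $\ct{A}$ is a full subcategory of $\ct{E}$,
  closed under finite limits, sums, dependent products and $\NN$. Every
  object of $\ct{E}$ is covered by one of $\ct{A}$, by
  Lemma~\ref{lem:enum}. The objects of $\ct{A}$ are projective, by
  Lemma~\ref{lem:PAx} and \eqref{eq:exists}. An exact category with a full
  subcategory of projectives that covers it is the exact completion of
  that subcategory \cite{cv}. So $\ct{E}$ is the category in the
  statement.

  Suppose that $1+(-)^{\NN}$ has an initial algebra in $\ct{E}$. Let $M$
  be the M-type of this functor in $\ct{A}$, seen as an algebra through
  $\sup$, and let $I$ be the image of the initial algebra in $M$. Since
  $\NN$ is a base, the functor preserves covers, so $I$ is a subalgebra.
  By initiality, it is the least one. Take $p:X\to M$ in $\ct{A}$ with
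  image $I$. As $1+X^{\NN}$ is projective, there is a map
  $s:1+X^{\NN}\to X$ which makes $p$ a morphism of algebras.

  By the recursion theorem, there is a code $k$ which acts on $m\in M$ as
  follows. If $m$ has no children, then $k\cdot m$ is the value of $s$ on
  the summand $1$. Otherwise, $k\cdot m$ is the result of applying $s$ to
  the code for $n\mapsto k\cdot m_n$. The set
  \[ O=\{m\in M\mid k\cdot m\in X\text{ and }p\cdot(k\cdot m)\sim_Mm\} \]
  is arithmetical, say recursive in $\emptyset^{(j)}$. Because $p$ is a
  morphism of algebras, $O$ contains every $m\in M$ all of whose children
  are in $O$.

  The set $\emptyset^{(j+1)}$ is a $\Pi^0_2$ singleton
  \cite[II.4]{sacks}. Pairing it with its least Skolem function, we obtain
  a recursive tree of finite sequences of numbers with exactly one
  infinite branch $q$, which has the Turing degree of $\emptyset^{(j+1)}$.
  Let $m\in M$ give the $\NN$-ary label to the sequences in this tree, and
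  the constant label to all others. Write $m_{q|n}$ for the subtree
  reached after $n$ steps along $q$. Then
  \[ D=\{m'\in M\mid\forall n\ m'\not\sim_Mm_{q|n}\} \]
  is an object of $\ct{A}$. It is a subalgebra of $M$, since a tree
  related to $m_{q|n}$ has a child related to $m_{q|n+1}$. So $p$ factors
  through $D$. As $m\notin D$, it follows that $m\notin O$.

  Every element of $M$ outside $O$ has a child outside $O$. Starting from
  $m$ and always taking the first such child, we obtain an infinite branch
  that is recursive in $O$. This branch must be $q$. So
  $\emptyset^{(j+1)}$ is recursive in $\emptyset^{(j)}$, which is absurd.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:sets} and Theorem~\ref{thm:embedding} identify the
role of M-types in the correspondence proposed in \cite{bdm}. Regular sets
produce M-types, and M-types produce a model with both regular sets and
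Anti-Foundation. The embedding is not claimed to be an equivalence: the
model may contain new subsets of old objects, although it has no new
definable functions between them.

There is little room to strengthen the set theory. If an extension of
$\TT$ satisfies Corollary~\ref{cor:conservative}, then it is conservative
over $\HA$, as one sees by taking $\ct{E}=\Def(\TT)$ and using
Theorem~\ref{thm:HA}. This excludes induction on $\omega$ for arbitrary
formulas \cite{rathjen03}, as well as the axiom that every set lies in an
inaccessible set \cite{cr}, since each of them proves the consistency of
$\HA$.

We leave open the corresponding question without $\REA$: is $\CZF^-+\AFA$
conservative over the internal logic of every locally cartesian closed
pretopos with a natural number object? Our argument needs M-types already
in Lemma~\ref{lem:graft} and Proposition~\ref{prop:bisim}, before regular
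sets appear.

\end{document}
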